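\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Rm{\mathfrak{R}}
\def\D{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\a{\alpha}
\def\b{\beta}
\def\ga{\gamma}
\def\w{\omega}
\def\la{\lambda}
\def\La{\Lambda}
\def\na{\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Curvature operator, second Betti number and Euler number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,g)$ be a closed Riemannian manifold of dimension $n\geq5$. We prove that $b_2(X)=0$ if the sum of the lowest $n-1$ eigenvalues of the curvature operator is positive. This answers a question of Petersen and Wink in all dimensions $n\geq5$. For $n\geq7$ the number $n-1$ can be raised to $\frac32(n-3)$. In this range the curvature term of the Bochner formula may be negative, and our proof uses instead an integral formula of degree four in the form. In dimensions five and six we control all Betti numbers: an oriented manifold with $(n-1)$-positive curvature operator is a rational homology sphere. We also prove that a closed six-manifold has nonnegative Euler number if the sum of its lowest five eigenvalues is almost nonnegative, which answers a question of Huang and Tan in this dimension. The eigenvalue counts in dimensions five and six are optimal.
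\end{abstract}

\section{Introduction}
Throughout, $(X,g)$ is a closed connected Riemannian manifold of dimension $n$, and $\la_1\leq\cdots\leq\la_{\binom n2}$ are the eigenvalues of its curvature operator $\Rm$. For a real number $1\leq k<\binom n2$ put
$$\mu_k=\frac1k\big(\la_1+\cdots+\la_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\la_{\lfloor k\rfloor+1}\big).$$
The curvature operator is called $k$-positive if $\mu_k>0$. Since $\mu_k$ is nondecreasing in $k$, a basic problem is to find the largest $k$ for which a lower bound on $\mu_k$ still restricts the topology of $X$.

Berger \cite{Ber61} and Meyer \cite{Mey} proved vanishing theorems for $k=1$. Petersen and Wink \cite{PW} showed, for $1\le p\leq n/2$, that $\mu_{n-p}>0$ forces $b_p(X)=0$, and they estimated $b_p(X)$ in terms of the diameter and a lower bound on $\mu_{n-p}$. Following Huang and Tan \cite{HT}, for $\kappa\leq0$ we write $X\in\mathfrak X(p,\kappa,D,\La)$ if
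$$\mu_{n-p}\geq\kappa,\qquad \diam(X)\leq D,\qquad -\kappa D^2=\La^2 .$$
The largest of these classes is the one with $p=1$. Its members satisfy $Ric\geq(n-1)\kappa$, but the condition gives no lower bound for the curvature operator or the sectional curvature. Two questions have been raised about this borderline case.

\medskip\noindent
\textbf{Question A} (Petersen--Wink \cite{PW}). Can a closed simply connected manifold with $(n-1)$-positive curvature operator have large second Betti number?

\smallskip\noindent
\textbf{Question B} (Huang--Tan \cite{HT}). Is $\chi(X)\geq0$ for all $X\in\mathfrak X(1,\kappa,D,\La)$ once $\La$ is small?

\medskip
Question B extends Question 4.6 of Herrmann, Sebastian and Tuschmann \cite{HST}, in which $\la_1$ itself is almost nonnegative. Huang and Tan answered Question B for $n=4$. Cai \cite{Cai} treated Question 4.6 under an additional upper curvature bound, and Huang and Zhang \cite{HZ} studied the Euler number under integral curvature conditions.

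The usual Bochner technique reaches neither Question A nor, for $n=6$, Question B. Petersen and Wink exhibited an $(n-1)$-positive algebraic curvature operator whose Weitzenb\"ock term is negative on a $2$-form. Wink \cite{Win} has since improved the pointwise estimates by means of the Bianchi identity, in particular for $3$-forms in dimension six. But the Weitzenb\"ock term can be negative on $2$-forms as soon as $k>n-2$, and on $3$-forms in dimension six as soon as $k>9/2$ (Remark \ref{R1}). Our main result goes past this barrier. Set
$$k_n=\max\Big\{n-1,\ \frac32(n-3)\Big\}.$$

\begin{theorem}\label{T1}
Let $(X,g)$ be a closed Riemannian manifold of dimension $n\geq5$.\\
(1) If the curvature operator is $k_n$-positive, in particular if it is $(n-1)$-positive, then $b_2(X)=0$.\\
(2) Suppose that $\mu_{k_n}\geq\kappa$, $Ric\geq(n-1)\kappa$, $\diam(X)\leq D$ and $-\kappa D^2=\La^2$. Then $b_2(X)\leq C(n,\La)$. There is $\varepsilon(n)>0$ such that $b_2(X)\leq\binom n2$ if $\La\leq\varepsilon(n)$.
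\end{theorem}

Thus Question A has a negative answer in every dimension $n\geq5$. Part (2) applies to every $X\in\mathfrak X(1,\kappa,D,\La)$. In dimensions five and six we can treat all degrees.

\begin{theorem}\label{T2}
Let $(X,g)$ be a closed Riemannian manifold of dimension $n\in\{5,6\}$.\\
(1) If the curvature operator is $(n-1)$-positive, then $b_p(X)=0$ for $0<p<n$.\\
(2) If $X\in\mathfrak X(1,\kappa,D,\La)$, then $b_p(X)\leq C(\La)$ for all $p$. If $\La$ is sufficiently small, then $b_p(X)\leq\binom np$.
\end{theorem}

\begin{theorem}\label{T3}
There is a constant $\varepsilon>0$ such that every six-dimensional $X\in\mathfrak X(1,\kappa,D,\La)$ with $\La\leq\varepsilon$ satisfies $\chi(X)\geq0$.
\end{theorem}

No assumption on the first Betti number, the volume or an upper curvature bound is made in Theorem \ref{T3}. The following examples show how far these results can be extended.

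\begin{proposition}\label{P1}
(1) For $k>n-1$, every connected sum of copies of $S^1\times S^{n-1}$ carries a metric with $k$-positive curvature operator.\\
(2) For odd $n\geq5$ and $k>2n-6$, there are closed simply connected $n$-manifolds with $k$-positive curvature operator and arbitrarily large $b_2$.
\end{proposition}

\begin{remark}
The connected sum of $l$ copies of $S^1\times S^5$ has Euler number $2-2l$. Hence the eigenvalue count $n-1$ is optimal in Theorems \ref{T2} and \ref{T3}. The number $k_5=4$ is optimal in Theorem \ref{T1}, and for odd $n\geq7$ the optimal number lies between $\frac32(n-3)$ and $2(n-3)$. We do not settle Question A for $n=4$ or Question B for $n\geq8$.
\end{remark}

The same integral formula applies to pinched sectional curvature. Berger \cite{Ber63} obtained the following conclusion with the larger constant $4/23$.

\begin{corollary}\label{C1}
A closed five-manifold whose sectional curvatures lie in $(\frac17,1]$ is a rational homology sphere.
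\end{corollary}

The idea of the proofs is that the gradient term of the Bochner formula, which is usually discarded, itself dominates a curvature integral. A harmonic form has a divergence-free stress-energy tensor (cf.\ \cite{BaE}). We apply to this tensor the classical integral formula for symmetric $2$-tensors (cf.\ \cite{BE}) and add the result to a weighted Bochner formula. The added curvature term puts no weight on the directions responsible for the barrier, and it puts weight on many other directions. The work is to show that the total gradient term remains nonnegative. A different nonlinear Bochner formula, for harmonic $2$-forms in dimension four, is due to Stern \cite{Ste}.

\section{Preliminaries}
\subsection{Curvature operator}
We identify $\La^2\R^n$ with $\mathfrak{so}(n)$. Forms are normed so that the $e_{i_1}\wedge\cdots\wedge e_{i_p}$ with $i_1<\dots<i_p$ are orthonormal, and symmetric tensors carry the usual tensor norm. For a $p$-form $\w$ and a symmetric $2$-tensor $S$, define nonnegative operators $A_\w$ and $B_S$ on $\La^2$ by
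$$\langle A_\w\Xi,\Xi\rangle=|\Xi\w|^2,\qquad \langle B_S\Xi,\Xi\rangle=\tfrac12\big|[\Xi,S]\big|^2 .$$
Write $\D=d+d^*$ and $\Delta=\D^2$. The Weitzenb\"ock formula reads (see \cite[Sections 1 and 2]{PW})
\begin{equation}\label{E1}
\langle\Delta\w,\w\rangle=\langle\na^*\na\w,\w\rangle+\tr(\Rm A_\w),\qquad \tr A_\w=p(n-p)|\w|^2 .
\end{equation}
If $Se_i=s_ie_i$ in an orthonormal basis, then $B_S(e_i\wedge e_j)=(s_i-s_j)^2e_i\wedge e_j$. Hence, with $K_{ij}$ the sectional curvatures,
\begin{equation}\label{E2}
\tr(\Rm B_S)=\sum_{i<j}K_{ij}(s_i-s_j)^2,\qquad \tr B_S=n|S|^2-(\tr S)^2 .
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma 2.1]{PW}}]\label{L1}
If a self-adjoint operator $P$ on $\La^2$ satisfies $0\leq P\leq\frac1k(\tr P)\Id$, then $\tr(\Rm P)\geq\mu_k\tr P$.
\end{lemma}
\begin{proof}
In an eigenbasis of $\Rm$, the diagonal entries $w_i$ of $P$ lie in $[0,\frac1k\tr P]$ and add up to $\tr P$. Under these constraints $\sum\la_iw_i$ is smallest when the weight is placed on the lowest eigenvalues.
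\end{proof}

A $4$-form defines a trace-free self-adjoint operator $\Psi$ on $\La^2$, and $\tr(\Rm\Psi)=0$ by the Bianchi identity. One may therefore add $\Psi$ to $P$ before applying Lemma \ref{L1}. This version of Thorpe's trick is due to Wink \cite{Win}.

\begin{remark}\label{R1}
Let $W$ be the algebraic Weyl operator on $\R^4\subset\R^n$ which has eigenvalues $-t,-t,2t$ on the self-dual forms, with $t>0$, and vanishes on their complement. For $2\leq k\leq\binom n2-1$, the operator $\Rm=\Id+W$ is $k$-positive exactly when $k>2t$. Let $\w$ be a unit eigenvector of $W$ for $2t$. Then $\tr(\Rm A_\w)=2(n-2)-4t$, and $\tr(\Rm A_{\w\wedge e_5})=9-4t$ if $n=6$. This gives the barriers $n-2$ and $9/2$ mentioned above.
\end{remark}

\subsection{Poincar\'e inequality}
All integrals are taken with respect to the Riemannian measure normalized to have mass one. Suppose that $\diam(X)\leq1$ and $Ric\geq-(n-1)\La^2$. The eigenvalue estimate of Li and Yau \cite{LY80} gives, for $\La\leq1$,
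\begin{equation}\label{E3}
\int_Xf^2-\Big(\int_Xf\Big)^2\leq C(n)\int_X|\na f|^2 .
\end{equation}
For any $\La$, their heat kernel estimate \cite{LY86} and the Bishop--Gromov inequality show that the heat kernel of the normalized measure satisfies
\begin{equation}\label{E4}
0<H_t(x,y)\leq C(n,\La,t).
\end{equation}

\section{A quartic Bochner formula}
\subsection{Integral formula}
For a $p$-form $\w$ put
$$S_\w(x,y)=\langle i_x\w,i_y\w\rangle,\qquad \xi=\tfrac12\na|\w|^2 .$$
For a $3$-tensor $U$ which is symmetric in its last two indices, put $G(U)=\sum U_{kij}U_{ikj}$. Expanding $\sum(U_{kij}+U_{ijk}+U_{jki})^2\geq0$ gives
\begin{equation}\label{E5}
G(U)\geq-\tfrac12|U|^2 .
\end{equation}
The letter $\mathcal E$ denotes any function with $|\mathcal E|\leq C(n)|\w|^2|\na\w||\D\w|$. It vanishes if $\w$ is harmonic.

\begin{lemma}\label{L2}
For every smooth $p$-form $\w$ and every smooth symmetric $2$-tensor $S$,
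\begin{align}
&\int_X\Big(|\w|^2\tr(\Rm A_\w)+|\w|^2|\na\w|^2+2|\xi|^2\Big)=\int_X\mathcal E,\label{E6}\\
&\int_X\Big(\tr(\Rm B_S)+G(\na S)-|\dv S|^2\Big)=0.\label{E7}
\end{align}
Moreover, $\dv S_\w=\xi$ at every point where $\D\w=0$.
\end{lemma}
\begin{proof}
Multiply \eqref{E1} by $|\w|^2$ and integrate by parts. This gives \eqref{E6} with $\mathcal E=\langle\D\w,\D(|\w|^2\w)\rangle$. The Ricci identity and \eqref{E2} give
$$\sum S_{ij}(\na_k\na_iS_{kj}-\na_i\na_kS_{kj})=\tr(\Rm B_S),$$
and integration by parts yields \eqref{E7}. Finally,
$$(\dv S_\w)_j=-\langle d^*\w,i_j\w\rangle+\sum_l\langle\w,e^l\wedge i_j\na_l\w\rangle
=-\langle d^*\w,i_j\w\rangle+\xi_j-\langle\w,i_jd\w\rangle.\qedhere$$
\end{proof}

Let $\cH_p\subset\R^n\otimes\La^p$ be the common kernel of exterior multiplication and contraction. Thus $\na\w\in\cH_p$ exactly where $\D\w=0$. In general, the orthogonal projection $T$ of $\na\w$ to $\cH_p$ satisfies
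\begin{equation}\label{E8}
|\na\w-T|\leq C(n)|\D\w| .
\end{equation}
When $S$ is quadratic in $\w$, replacing $\na\w$ by $T$ in the gradient terms of \eqref{E6} and \eqref{E7} therefore changes them only by a term $\mathcal E$.

\subsection{Pointwise estimates for $2$-forms}
Let $\theta_5=2$, $\theta_6=\frac65$, and $\theta_n=1$ for $n\geq7$. For a $2$-form $\w$ and $T\in\cH_2$ define
$$P_\w=|\w|^2A_\w+\theta_nB_{S_\w},\qquad Q_\theta=|\w|^2|T|^2+(2-\theta)|\xi|^2+\theta\,G(\na S_\w),$$
where $\xi$ and $\na S_\w$ are computed with $T$ in place of $\na\w$. Adding $\theta_n$ times \eqref{E7} to \eqref{E6}, we obtain
\begin{equation}\label{E9}
\int_X\big(\tr(\Rm P_\w)+Q_{\theta_n}\big)=\int_X\mathcal E .
\end{equation}

To estimate the two terms, we normalize $|\w|=1$ and regard $\w$ as a skew endomorphism. Let $m=\lfloor n/2\rfloor$. Choose a unitary basis $z_\a$ of $\C^n$, indexed by $\a=\pm1,\dots,\pm m$ and also by $\a=0$ if $n$ is odd, such that
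$$\bar z_\a=z_{-\a},\qquad \w z_\a=\sqrt{-1}\,a_\a z_\a,\qquad a_{-\a}=-a_\a,\qquad \sum_{j=1}^ma_j^2=1 .$$

\begin{lemma}\label{L3}
For $n\geq5$ we have $0\leq P_\w\leq\frac1{k_n}(\tr P_\w)\Id$ and $2(n-2)|\w|^4\leq\tr P_\w\leq6n|\w|^4$.
\end{lemma}
\begin{proof}
We have $A_\w=-\mathrm{ad}_\w^2$ and $S_\w z_\a=a_\a^2z_\a$. So $z_\a\wedge z_\b$ is an eigenvector of $P_\w$ with eigenvalue
\begin{equation}\label{E10}
w=(a_\a+a_\b)^2+\theta_n(a_\a^2-a_\b^2)^2=s+u+\theta_n(s^2-u^2),
\end{equation}
where $s=a_\a^2+a_\b^2$ and $u=2a_\a a_\b$. With $\tau=\sum_{j=1}^ma_j^4\in[\frac1m,1]$, formulas \eqref{E1} and \eqref{E2} give
$$\tr P_\w=2(n-2)+\theta_n(2n\tau-4),$$
and the bounds on the trace follow. If $\b=-\a$, then $w=0$. Otherwise $s\leq1$, and to bound $w$ from above we may assume $0\leq u\leq s$.

Let $n=5$, so that $\tr P_\w=20\tau-2$. If $\a,\b\neq0$, then $s=1$ and $\tau=1-u^2/2$, hence
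$$\tr P_\w-4w=6-4u-2u^2\geq0.$$
If $\b=0$, then $u=0$ and $\tau=s^2+(1-s)^2$, hence $\tr P_\w-4w=32s^2-44s+18>0$.

Let $n=6$. Then $\tau=s^2-u^2/2+(1-s)^2$, and
$$5(\tr P_\w-5w)=16+42s^2+72(1-s)^2-25s-25u-6u^2\geq108s^2-194s+88>0 .$$

Let $n\geq7$ and $k=k_n=\frac32(n-3)$. Since $\tau\geq s^2-u^2/2$,
$$\tr P_\w-kw\geq2n-8+2ns^2-k(s+s^2)+(k-n)u^2-ku .$$
The right side decreases in $u\in[0,1]$, because $2(k-n)\leq k$. At $u=s$ it equals
$$1+(n-9)(1-s)+n(1-s)^2\geq1-2(1-s)+7(1-s)^2>0.\qedhere$$
\end{proof}

\begin{lemma}\label{L4}
For $n\geq5$ and $T\in\cH_2$ we have $Q_{\theta_n}\geq\frac13|\xi|^2$. For $n=6$ we also have $Q_{\theta_6}\geq\frac1{25}|\w|^2|T|^2$.
\end{lemma}
\begin{proof}
Let $|\w|=1$, $0\leq\theta\leq2$ and $G=G(\na S_\w)$. Write $T_{\ga\a\b}=T(z_\ga;z_\a,z_\b)$. The condition $T\in\cH_2$ means that
\begin{equation}\label{E11}
T_{\a\b\ga}+T_{\b\ga\a}+T_{\ga\a\b}=0,\qquad \sum_\a T_{-\a,\a,\ga}=0 .
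\end{equation}
Differentiating $S_\w$ gives $(\na S_\w)_{\ga\a\b}=\sqrt{-1}\,(a_\b-a_\a)T_{\ga\a\b}$. Therefore
$$|T|^2=\frac12\sum_{\a,\b,\ga}|T_{\ga\a\b}|^2,\qquad
G=\sum_{\a,\b,\ga}(a_\b-a_\a)(a_\b-a_\ga)\,T_{\ga\a\b}\overline{T_{\a\ga\b}} .$$
We split $|T|^2+\theta G$ according to the unordered triple of indices.

\emph{Step 1: a single triple.} A triple $\{\a,\a,\b\}$ contributes
\begin{equation}\label{E12}
\big(1+\theta(a_\a-a_\b)^2\big)|T_{\a\a\b}|^2\geq0 .
\end{equation}
For distinct $\a,\b,\ga$ put $Y=(Y_\a,Y_\b,Y_\ga)=(T_{\a\b\ga},T_{\b\ga\a},T_{\ga\a\b})$ and
$$\sigma=a_\a^2+a_\b^2+a_\ga^2-a_\a a_\b-a_\b a_\ga-a_\ga a_\a,\qquad N=a_\a Y_\a+a_\b Y_\b+a_\ga Y_\ga .$$
The contribution to $|T|^2$ is $|Y|^2$. The contribution to $G$ is $-2\sum(a_\ga-a_\a)(a_\ga-a_\b)\,\mathrm{Re}(Y_\a\bar Y_\b)$, where this sum and the next two are cyclic. The entries of $Y$ add up to zero, so
$$|Y|^2=-2\sum\mathrm{Re}(Y_\a\bar Y_\b),\qquad |N|^2=-\sum(a_\a-a_\b)^2\,\mathrm{Re}(Y_\a\bar Y_\b).$$
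Since $(a_\ga-a_\a)(a_\ga-a_\b)=\sigma-(a_\a-a_\b)^2$, the triple contributes
\begin{equation}\label{E13}
F=(1+\theta\sigma)|Y|^2-2\theta|N|^2\geq\Big(1-\frac{\theta\sigma}3\Big)|Y|^2
\end{equation}
to $|T|^2+\theta G$. For the inequality, subtract from $a_\a,a_\b,a_\ga$ their mean. This leaves $N$ unchanged, and the Cauchy--Schwarz inequality gives $|N|^2\leq\frac23\sigma|Y|^2$.

If the triple contains no pair $\{j,-j\}$, then $\sigma\leq\frac32(a_\a^2+a_\b^2+a_\ga^2)\leq\frac32$, so $F\geq0$. If it is $\{j,-j,\ga\}$, then $\sigma=3a_j^2+a_\ga^2\leq3$. For $\theta=1$ all contributions are thus nonnegative, and $Q_1\geq|\xi|^2$. This proves the lemma for $n\geq7$.

\emph{Step 2: triples containing a conjugate pair.} Fix $\ga$ and put $c=a_\ga$. For $1\leq j\leq m$ with $j\neq|\ga|$ let
$$t_j=T_{j,-j,\ga}+T_{-j,j,\ga},\qquad r_j=T_{\ga,j,-j}.$$
For the triple $\{j,-j,\ga\}$ we have $|Y|^2=\frac12|t_j|^2+\frac32|r_j|^2$ and $N=a_jt_j+cr_j$. Its contribution \eqref{E13} can be rewritten as
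\begin{equation}\label{E14}
F_j=\tfrac12\big(1-\theta(a_j^2+c^2)\big)|t_j|^2+\theta|ct_j-2a_jr_j|^2+\tfrac12\big(3+\theta(a_j^2-c^2)\big)|r_j|^2 .
\end{equation}
Put $y=T_{\ga,\ga,-\ga}$ and $y'=T_{0,0,\ga}$, with $y'=0$ if $n$ is even. The second equation in \eqref{E11} says that
\begin{equation}\label{E15}
\sum_jt_j=y-y' .
\end{equation}
Let $F^\ga$ be the total contribution of the triples $\{j,-j,\ga\}$, $\{\ga,\ga,-\ga\}$ and $\{0,0,\ga\}$. Different values of $\ga$ use different triples, and all remaining triples contribute nonnegatively. Hence $|T|^2+\theta G\geq\sum_\ga F^\ga$.

\emph{Step 3: $n=5$ and $\theta=2$.} Note that $|\xi(z_\ga)|=|\sum_{j=1}^2a_jT_{\ga,j,-j}|$. If $\ga\neq0$, there is only one index $j\ne|\ga|$, and $a_j^2+c^2=1$. By \eqref{E12}, \eqref{E14} and \eqref{E15},
\begin{align*}
F^\ga&\geq-\tfrac12|y-y'|^2+\tfrac12|r_j|^2+(1+8c^2)|y|^2+|y'|^2\\
&\geq\tfrac12|r_j|^2+8c^2|y|^2\geq\tfrac13(|r_j|+|cy|)^2\geq\tfrac13|\xi(z_\ga)|^2 .
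\end{align*}
If $\ga=0$, then $c=0$ and $t_1=-t_2$. The first terms of $F_1$ and $F_2$ in \eqref{E14} cancel, so $F^0\geq|r_1|^2+|r_2|^2\geq|\xi(z_0)|^2$. Summing over $\ga$ gives $Q_2\geq\frac13|\xi|^2$.

\emph{Step 4: $n=6$.} We first show that $F^\ga\geq0$ for $\theta=\frac54$. Call the two indices $j\neq|\ga|$ simply $1$ and $2$. If $3a_j^2+c^2\leq\frac{12}5$ for both, then $F_1,F_2\geq0$ by \eqref{E13}. Otherwise, say, $2a_1^2+1\geq3a_1^2+c^2>\frac{12}5$, so that $a_2^2+c^2<\frac3{10}$. Then \eqref{E12}, \eqref{E14} and \eqref{E15} give
$$F^\ga\geq-\tfrac18|t_1|^2+\tfrac5{16}|t_2|^2+|t_1+t_2|^2\geq\big(\tfrac5{21}-\tfrac18\big)|t_1|^2\geq0 .$$
Thus $G\geq-\frac45|T|^2$, and $Q_{6/5}\geq\frac1{25}|T|^2+\frac45|\xi|^2$.
\end{proof}

\subsection{Pointwise estimates for $3$-forms in dimension six}
For $\w\in\La^3\R^6$ put $\w'=(\w+*\w)/\sqrt2$. Let $S$ and $S'$ be the trace-free parts of $S_\w$ and $S_{\w'}$. We use both tensors. The use of a normal form together with a $4$-form in the next proof follows the idea of \cite{Win}.

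\begin{lemma}\label{L5}
We have $|S|^2+|S'|^2\leq\frac32|\w|^4$. Moreover, there is a $4$-form $\Psi$ such that
$$P_\w=|\w|^2A_\w+\tfrac5{16}(B_S+B_{S'})+\Psi$$
satisfies $0\leq P_\w\leq\frac15(\tr P_\w)\Id$ and $9|\w|^4\leq\tr P_\w\leq12|\w|^4$.
\end{lemma}
\begin{proof}
Let $|\w|=1$. Below, $\{j,k,l\}=\{1,2,3\}$ and $\{a,b,c,d\}=\{0,1,2,3\}$.

\emph{Step 1: normal form.} Write $\R^6=E_1\oplus E_2\oplus E_3$ as an orthogonal sum of planes, and let $z_j\in E_j\otimes\C$ be unit isotropic vectors. The forms
$$\zeta_0=z_1\wedge z_2\wedge z_3,\quad \zeta_1=z_1\wedge\bar z_2\wedge\bar z_3,\quad \zeta_2=\bar z_1\wedge z_2\wedge\bar z_3,\quad \zeta_3=\bar z_1\wedge\bar z_2\wedge z_3$$
lie in one eigenspace $\La^3_+$ of $*$ on $\La^3\C^6$. Under $\mathrm{Spin}(6)=SU(4)$, this eigenspace is the space of complex symmetric $4\times4$ matrices, and the $\zeta_a$ are the diagonal matrix units. An element $\Xi\in\mathfrak{su}(4)$ acts by $M\mapsto\Xi M+M\Xi^t$, and its norm in $\La^2\R^6$ is its Frobenius norm. By Takagi's factorization of complex symmetric matrices, after a rotation
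$$\w=\frac{\psi+\bar\psi}{\sqrt2},\qquad \psi=e^{\sqrt{-1}\phi}\sum_a\sigma_a\zeta_a,\qquad \sigma_a\geq0,\quad\sum_a\sigma_a^2=1 .$$
Put $x_a=\sigma_a^2$, $\rho_j=x_0x_j+x_kx_l$ and $\rho=\rho_1+\rho_2+\rho_3$. Then $\rho_j\leq\frac14$ and $\rho=\frac12(1-\sum x_a^2)\leq\frac38$.

\emph{Step 2: the operator $B=B_S+B_{S'}$.} A trace-free symmetric $h$ acts on $\La^3$ as a self-adjoint derivation $\hat h$ which anticommutes with $*$. Hence $\langle S,h\rangle=\langle\hat h\w,\w\rangle$ and $\langle S',h\rangle=\langle\hat h\w,*\w\rangle$. Up to sign, these are the real and imaginary parts of the complex bilinear expression
$$\langle\hat h\psi,\psi\rangle=2e^{2\sqrt{-1}\phi}\sum_j\big(\sigma_0\sigma_j\,h(z_j,z_j)+\sigma_k\sigma_l\,h(\bar z_j,\bar z_j)\big).$$
So $S$ and $S'$ preserve each $E_j$, where they have eigenvalues $\pm s_j$ and $\pm s_j'$ with $s_j^2+s_j'^2=2\rho_j$. In particular $|S|^2+|S'|^2=4\rho\leq\frac32$.

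The operator $B$ equals $8\rho_j$ on $\La^2E_j$. It preserves $E_k\otimes E_l$ and is at most $4(\rho_k+\rho_l)$ there. Its trace is $24\rho$. For any $\Psi$ we therefore have
\begin{equation}\label{E16}
\tfrac15\tr P_\w=\tfrac95+\tfrac32\rho ,
\end{equation}
which gives the bounds on the trace.

\emph{Step 3: the operator $A_\w$ and the choice of $\Psi$.} In $\mathfrak{su}(4)$, the space $\mathfrak t=\bigoplus\La^2E_j$ consists of the diagonal matrices, and $E_k\otimes E_l$ corresponds to the off-diagonal positions $\{0,j\}$ and $\{k,l\}$. The formula $M\mapsto\Xi M+M\Xi^t$ shows that $A_\w$ preserves these four spaces. On $E_k\otimes E_l$ its eigenvalues are $(\sigma_0\pm\sigma_j)^2$ and $(\sigma_k\pm\sigma_l)^2$. On $\mathfrak t$, in the basis of area forms, its diagonal entries are $1$ and its $(k,l)$ entry is $x_0+x_j-x_k-x_l$.

The volume form of $E_k\oplus E_l$ acts as the Hodge star of this $4$-plane. On $\mathfrak t$ its only nonzero entries are ones in the places $(k,l)$ and $(l,k)$. On $E_k\otimes E_l$ it is $+1$ on the position $\{0,j\}$ and $-1$ on the position $\{k,l\}$.

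For each $j$, rename the pairs $\{0,j\},\{k,l\}$ as $\{a,b\},\{c,d\}$ so that $x_a+x_b\geq x_c+x_d$. Orient $E_k\oplus E_l$ so that its star is $+1$ on $\{a,b\}$. Subtract from $A_\w$ this star multiplied by
$$\eta_j=\min\{x_a+x_b-x_c-x_d,\ (\sigma_a-\sigma_b)^2\}.$$
Doing so for $j=1,2,3$ defines $A_\w+\Psi$. Its eigenvalues on $E_k\otimes E_l$ are $(\sigma_a\pm\sigma_b)^2-\eta_j$ and $(\sigma_c\pm\sigma_d)^2+\eta_j$, and these lie between $0$ and $\max\{1,4\sigma_a\sigma_b\}$. Its $(k,l)$ entry on $\mathfrak t$ has absolute value
$$v_j=(2\sigma_a\sigma_b-x_c-x_d)_+=\big((\sigma_a+\sigma_b)^2-1\big)_+ .$$

\emph{Step 4: the estimate on $E_k\otimes E_l$.} Here
$$0\leq P_\w\leq\max\{1,4\sqrt{\rho_j}\}+\tfrac54(\rho_k+\rho_l).$$
This is at most \eqref{E16}, because $4r\leq\frac95+\frac32r^2$ for $0\leq r\leq\frac12$.

\emph{Step 5: the estimate on $\mathfrak t$.} Row $k$ of $P_\w$ has diagonal entry $1+\frac52\rho_k$, and the absolute values of its other entries add up to $v=v_j+v_l$. Put $r=\sqrt{\rho_j+\rho_l}$. By Gershgorin's theorem and \eqref{E16}, it suffices to prove
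\begin{equation}\label{E17}
v\leq1,\qquad v+\rho_k\leq\tfrac45+\tfrac32r^2 .
\end{equation}
If $v=0$ this is clear. Otherwise, name the four indices so that $\rho_k=x_ax_d+x_bx_c$, and put $y=x_b+x_c$. Then $r^2=y(1-y)$.

If exactly one of $v_j,v_l$ is nonzero, we can arrange that $v=2\sigma_a\sigma_b-x_c-x_d$. Then $v\leq1$ and $v+\rho_k\leq2\sigma_a\sigma_b\leq2r\leq\frac45+\frac32r^2$.

If both are nonzero, the two pairs which define them share one index. We can arrange that
$$v=(\sigma_a+\sigma_b)^2+(\sigma_a+\sigma_c)^2-2=2\sigma_a(\sigma_b+\sigma_c)-y-2x_d .$$
The first expression is at most $3(x_a+x_b+x_c)-2\leq1$. Since $\rho_k\leq x_d+y^2/4$, the second gives
$$v+\rho_k\leq2\sqrt2\,r-y+\tfrac14y^2\leq2\sqrt2\,r-r^2\leq\tfrac45+\tfrac32r^2 .$$
This proves \eqref{E17}.
\end{proof}

\section{Curvature operator with a lower bound}
The estimates of Section 3 give the following theorem, from which Theorems \ref{T1}--\ref{T3} will be deduced.

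\begin{theorem}\label{T4}
Let $(X,g)$ be closed, of dimension $n\geq5$, with $\mu_{k_n}\geq\kappa$ for some $\kappa\leq0$.\\
(1) Every harmonic $2$-form satisfies
\begin{equation}\label{E18}
\int_X\big|\na|\w|^2\big|^2\leq-C(n)\kappa\int_X|\w|^4 .
\end{equation}
If $\mu_{k_n}>0$, then it vanishes.\\
(2) If $n=6$, every smooth $p$-form, $0\leq p\leq6$, satisfies
\begin{equation}\label{E19}
\int_X|\w|^2|\na\w|^2\leq C\int_X\big(|\w|^2|\D\w|^2-\kappa|\w|^4\big).
\end{equation}
If $\mu_5>0$, then every harmonic $p$-form with $0<p<6$ vanishes.
\end{theorem}
\begin{proof}
For a harmonic $2$-form, \eqref{E9} and Lemmas \ref{L1}, \ref{L3} and \ref{L4} give
$$\frac13\int_X|\xi|^2+\int_X\mu_{k_n}\tr P_\w\leq0 .$$
Since $\tr P_\w$ is comparable to $|\w|^4$, this proves (1).

For (2) we may pass to the orientation cover and, using the Hodge star, assume $p\leq3$. The case $p=0$ is trivial. For $1\le p\le 3$, let $T$ be the projection of $\na\w$ to $\cH_p$. We claim that
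\begin{equation}\label{E20}
\frac1{25}\int_X|\w|^2|T|^2+\int_X\mu_5\tr P_\w\leq\int_X\mathcal E .
\end{equation}
For $p=1$, take $P_\w=|\w|^2A_\w$ and use \eqref{E6} together with $Ric\geq5\mu_5$. For $p=2$, use \eqref{E9} and Lemmas \ref{L1}, \ref{L3} and \ref{L4}.

For $p=3$, add to \eqref{E6} the identities \eqref{E7} for $S$ and $S'$, each multiplied by $\frac5{16}$. The curvature terms add up to $\tr(\Rm P_\w)$, which is at least $\mu_5\tr P_\w$ by Lemmas \ref{L1} and \ref{L5}. In the gradient terms we replace $\na\w$ by $T$. The star preserves $\cH_3$, and $S=S_\w-\frac12|\w|^2g$, so Lemma \ref{L2} gives $\dv S=\dv S'=0$.

By Lemma \ref{L5}, the quadratic map $\w\mapsto(S,S')$ has norm at most $\sqrt{3/2}$. By polarization and the parallelogram law, the associated symmetric bilinear map has the same bound. Hence $|\na S|^2+|\na S'|^2\leq6|\w|^2|T|^2$. By \eqref{E5}, the gradient terms add up to at least $(1-\frac{15}{16})|\w|^2|T|^2$. This proves \eqref{E20}.

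The vanishing statement follows at once from \eqref{E20}. Inequality \eqref{E19} follows from \eqref{E8} after absorbing $\mathcal E$ by Young's inequality.
\end{proof}

\subsection{Harmonic forms and Betti numbers}
The usual dimension count \cite{Li} requires a $C^0$-estimate, which \eqref{E18} does not provide. The next lemma replaces it.

\begin{lemma}\label{L6}
Suppose that $\diam(X)\leq1$ and $Ric\geq-(n-1)\La^2$. Let $V$ be an $N$-dimensional space of smooth sections of a Euclidean vector bundle of rank $q$, such that
$$\int_X\big|\na|\w|^2\big|^2\leq C_0\La^2\int_X|\w|^4\qquad\text{for all }\w\in V.$$
Then $N\leq C(n,q,C_0,\La)$. Moreover, $N\leq q$ if $\La\leq\varepsilon(n,q,C_0)$.
\end{lemma}
\begin{proof}
Let $\w_1,\dots,\w_N$ be an $L^2$-orthonormal basis, and let $K(x)$ be the matrix $(\langle\w_a,\w_b\rangle(x))$. It is nonnegative, has rank at most $q$, and satisfies $\int_XK=\Id$. Therefore
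$$(\tr K)^2\leq q|K|^2,\qquad \int_X|K|^2\geq N^2/q .$$
Apply the hypothesis to $\w=\sum u_a\w_a$, where $u$ is a standard Gaussian vector, and take expectations. For a symmetric matrix $M$, the expectation of $\langle Mu,u\rangle^2$ is $2|M|^2+(\tr M)^2$. Hence
$$\int_X|\na K|^2\leq C_1\La^2\int_X|K|^2,\qquad C_1=\tfrac12(q+2)C_0 .$$
Choose $t=1/(1+2C_1\La^2)$. The spectral theorem, the inequality $\langle K(x),K(y)\rangle\geq0$ and \eqref{E4} give
$$\frac12\int_X|K|^2\leq\int_X\big(|K|^2-t|\na K|^2\big)\leq\int_X\!\int_XH_t(x,y)\langle K(x),K(y)\rangle\leq C(n,\La,t)N .$$
This bounds $N$. If $\La\leq1$, then \eqref{E3} gives $(1-C(n)C_1\La^2)\int_X|K|^2\leq N$. Hence $N<q+1$ when $\La$ is small.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Part (1) follows from Theorem \ref{T4}(1) and the Hodge theorem. For part (2), rescale so that $D=1$ and apply Lemma \ref{L6} to the harmonic $2$-forms, using \eqref{E18}.
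\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Passing to the orientation cover at most doubles the diameter and does not decrease Betti numbers. By Poincar\'e duality it then suffices to treat $1\leq p\leq n/2$. For $p=1$, formula \eqref{E6} and $Ric\geq(n-1)\mu_{n-1}$ give both the vanishing statement and \eqref{E18}. For $p=2$, and for $p=3$ when $n=6$, both follow from Theorem \ref{T4}. Lemma \ref{L6} now yields (2).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C1}}]
By compactness, the sectional curvatures lie in $[\delta,1]$ for some $\delta>\frac17$. The theorems of Synge and Myers show that $X$ is orientable and $b_1(X)=0$. It remains to show that $b_2(X)=0$.

Write a unit $2$-form as $\w=a_1e_1\wedge e_2+a_2e_3\wedge e_4$, and put $u=2a_1a_2\in[-1,1]$. Then $\tr P_\w=18-10u^2\geq8$. By \eqref{E10}, the eigenvalues of $P_\w$ on $z_1\wedge z_2$ and on $z_1\wedge\bar z_2$ differ by $2u$. By the Bianchi identity, $\tr(\Rm P_\w)$ is therefore $\pm2uR_{1234}$ plus a nonnegative combination of sectional curvatures with total weight $\tr P_\w$. Berger's inequality $|R_{1234}|\leq\frac23(1-\delta)$ (see \cite{Ber60}) gives
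$$\tr(\Rm P_\w)\geq8\delta-\tfrac43(1-\delta)>0 .$$
By \eqref{E9} and Lemma \ref{L4}, every harmonic $2$-form vanishes.
\end{proof}

\subsection{Small eigenvalues and Euler number}
We compare the eigenforms with small eigenvalue to the invariants of a compact subgroup of $O(6)$. The last step is the classical averaging of $\det(\Id-h)$, familiar from the Euler number of homogeneous spaces (cf.\ \cite{HS}).

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Suppose that the theorem fails. After rescaling, there are six-manifolds $X_i$ with
$$\diam(X_i)\leq1,\qquad \mu_5\geq\kappa_i\to0,\qquad \chi(X_i)<0 .$$
Let $\nu_i^1\leq\nu_i^2\leq\cdots$ be the eigenvalues of $\Delta$ on odd forms. Choose corresponding $L^2$-orthonormal eigenforms $\a_i^a$, each of pure degree and harmonic, exact or coexact. After passing to a subsequence, each $\nu_i^a$ converges in $[0,\infty]$. Let $N\leq\infty$ be the number of indices $a$ for which the limit is zero. Since $\chi(X_i)<0$, we have $N\geq1$.

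\emph{Step 1: the small odd eigenforms are close to almost parallel forms.} Fix a finite $a\leq N$, and write $\a=\a_i^a$ and $\nu=\nu_i^a$. Put $\b=\D\a/\sqrt\nu$ if $\nu>0$, and $\b=0$ otherwise. Then $\b$ has pure degree, $\|\b\|_{L^2}\leq1$, $\D\a=\sqrt\nu\,\b$ and $\D\b=\sqrt\nu\,\a$. Set
$$I=\int_{X_i}\big(|\a|^2|\na\a|^2+|\b|^2|\na\b|^2\big),\qquad J=\int_{X_i}\big(|\a|^4+|\b|^4\big).$$
Inequality \eqref{E19} gives $I\leq C(\nu-\kappa_i)J$. Inequality \eqref{E3}, applied to $|\a|^2$ and $|\b|^2$, gives $J\leq2+CI$. Hence $I\to0$, and \eqref{E3} shows that $\||\a|^2-1\|_{L^2}\to0$. The $C^1$ form $\varphi_i^a=|\a|\a$ satisfies
$$|\na\varphi_i^a|\leq2|\a||\na\a|,\qquad |\varphi_i^a-\a|\leq\big||\a|^2-1\big| .$$
Consequently
\begin{equation}\label{E21}
\|\na\varphi_i^a\|_{L^2}\to0,\qquad \big\||\varphi_i^a|-1\big\|_{L^2}\to0,\qquad \int_{X_i}\langle\varphi_i^a,\varphi_i^b\rangle\to\delta_{ab}.
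\end{equation}

\emph{Step 2: a limit group.} Fix a finite $L\leq N$ and let $W=(\La^{\rm odd}\R^6)^L$. The section $\varphi_i=(\varphi_i^1,\dots,\varphi_i^L)$ defines a map from $X_i$ to the metric space $W/O(6)$. The push-forward measures have bounded second moments, so a subsequence converges weakly to a probability measure. By \eqref{E3} and \eqref{E21}, every bounded Lipschitz function has variance zero with respect to the limit. The limit is therefore concentrated at the orbit of a single point $v=(v^1,\dots,v^L)\in W$.

By \eqref{E21}, the functions $|\varphi_i|^2$ are uniformly integrable, and hence $\langle v^a,v^b\rangle=\delta_{ab}$. Thus $L\leq32$. It follows that $N$ is finite, and we take $L=N$. Let $\Gamma\subset O(6)$ be the stabilizer of $v$. Since the $v^a$ are orthonormal and fixed by $\Gamma$,
\begin{equation}\label{E22}
N\leq\dim(\La^{\rm odd}\R^6)^\Gamma .
\end{equation}

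\emph{Step 3: even invariants give small even eigenvalues.} Let $u^1,\dots,u^M$ be an orthonormal basis of $(\La^{\rm even}\R^6)^\Gamma$. The map $hv\mapsto hu^b$, $h\in O(6)$, is well defined and smooth on the orbit of $v$. Extend it smoothly with compact support and average over $O(6)$. This gives a smooth equivariant map $F^b\colon W\to\La^{\rm even}\R^6$ with compact support and $F^b(v)=u^b$.

By equivariance, $F^b(\varphi_i)$ is a well-defined even form on $X_i$, and $|\na F^b(\varphi_i)|\leq C|\na\varphi_i|$. So $\|\D F^b(\varphi_i)\|_{L^2}\to0$. By Step 2, the $L^2$ Gram matrix of these $M$ forms tends to the identity. The min-max principle shows that the first $M$ eigenvalues of $\Delta$ on even forms tend to zero.

\emph{Step 4: conclusion.} Fix $0<\delta<\lim_i\nu_i^{N+1}$. The operator $\D$ matches the even and odd eigenspaces of each positive eigenvalue. So $\chi(X_i)$ is the number of even eigenvalues below $\delta$ minus the number of odd eigenvalues below $\delta$. For large $i$, Step 3 and \eqref{E22} give
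$$\chi(X_i)\geq M-N\geq\sum_{p=0}^6(-1)^p\dim(\La^p\R^6)^\Gamma=\int_\Gamma\det(\Id-h)\,dh ,$$
where $dh$ is the Haar probability measure. The real eigenvalues of $h\in O(6)$ are $\pm1$, and the others occur in conjugate pairs. Hence $\det(\Id-h)\geq0$, which contradicts $\chi(X_i)<0$.
\end{proof}

\subsection{Examples}
\begin{proof}[\textbf{Proof of Proposition \ref{P1}}]
We use the following case of Hoelzel's surgery theorem \cite{Hoe}. If an open convex $O(n)$-invariant cone of algebraic curvature operators contains the curvature operator of $S^{n-1}\times\R$, then the class of closed manifolds admitting a metric with curvature in this cone is closed under connected sums. The condition $\mu_k>0$ defines such a cone for every $k>n-1$. Applied to the product metric on $S^1\times S^{n-1}$, this proves (1).

For (2), let $n=2m+1$ and $Y=\C P^1\times\C P^{m-1}$. Give both factors Fubini--Study metrics of the same holomorphic sectional curvature, so large that $\Rm_Y\geq2m+2$ on $\mathfrak u(1)\oplus\mathfrak u(m-1)$. Let $X\to Y$ be the circle bundle with Euler class $(1,1)$. It is simply connected and has $b_2(X)=1$. For a suitable fibre length it carries a Sasakian metric $g_Y+\eta^2$, with $d\eta$ equal to twice the K\"ahler form.

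The O'Neill tensor is algebraically the same as for the Hopf fibration $S^{2m+1}\to\C P^m$, and the K\"ahler form is parallel. O'Neill's formulas therefore show that $\Rm_X$ is the identity on the mixed bivectors and equals
$$\Id+\Rm_Y-\Rm_{\C P^m}$$
on the horizontal bivectors. Here $\Rm_{\C P^m}$ is $2m+2$ on the K\"ahler form, $2$ on $\mathfrak{su}(m)$, and $0$ on $\mathfrak u(m)^\perp$.

Thus $\Rm_X=-1$ on the orthogonal complement of $\mathfrak u(1)\oplus\mathfrak u(m-1)$ in $\mathfrak u(m)$, which has dimension $2(m-1)=n-3$. All other eigenvalues are at least $1$. So $\Rm_X$ is $k$-positive for every $k>2n-6$. Since $2n-6\geq n-1$, connected sums of copies of $X$ also carry such metrics.
\end{proof}

\end{document}
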